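\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Limiting distribution for affine processes: a short proof]
{A short proof of the existence of limiting distribution for affine processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin, Kremer and R\"udiger proved that a subcritical affine process on
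$\R_{\ge0}^m\times\R^n$ converges in law to its unique stationary
distribution if its state-independent jumps have a logarithmic moment. We
give a short proof of their theorem, in full generality and including the
formula for the limit. The main step is the inequality
$\|\psi(t,2u)\|\le4\|\psi(t,u)\|$ for the solution $\psi$ of the generalized
Riccati equation, which turns local exponential stability of the origin into
global exponential decay. No moment estimate, approximation, coupling or
stochastic calculus is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $D:=\R_{\ge0}^m\times\R^n$ with $d:=m+n\ge1$. A Markov process $X$ on $D$
is called affine if its characteristic function has the form
\[
\E_x\bigl[\e^{\langle u,X_t\rangle}\bigr]
=\e^{\phi(t,u)+\langle x,\psi(t,u)\rangle},\qquad u\in\mathrm{i}\R^d .
\]
Duffie, Filipovi\'c and Schachermayer \cite{DFS} classified these processes
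and showed that $\phi$ and $\psi$ solve generalized Riccati equations. The
class contains the OU-type processes ($m=0$) and the continuous-state
branching processes with immigration, or CBI processes ($n=0$).

Convergence in law of $X_t$ as $t\to\infty$ was first obtained in special
cases: for OU-type processes by Sato and Yamazato \cite{SY}, for
one-dimensional CBI processes by Pinsky \cite{P} (a proof is in
\cite[Theorem 3.20 and Corollary 3.21]{Li}), for affine diffusions by
Glasserman and Kim \cite{GK}, and for a two-factor model by Barczy, D\"oring,
Li and Pap \cite{BDLP}. For the general case we know of two proofs.
\begin{itemize}
\item Jin, Kremer and R\"udiger \cite{JKR} established the result stated below
as Theorem~\ref{thm:main}. Linearized stability shows that $\psi(t,u)$ decays
exponentially when $u$ is small, and most of their work goes into removing the
smallness. To this end they truncate the jumps, construct a Foster--Lyapunov
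function, bound first moments uniformly in time, pass to the limit in the
truncation, and finish with a tightness argument inspired by \cite{GK}.
\item Friesen, Jin and R\"udiger \cite{FJR} realize $X$ as the strong solution
of a stochastic equation with jumps. They combine moment estimates with a
comparison principle for the CBI component. This gives convergence to a unique
stationary distribution, and also an exponential rate in Wasserstein
distances.
\end{itemize}
Related theorems are known on the cone of positive semidefinite matrices
\cite{FJKR} and for the Volterra square-root process \cite{FJ}.

Our purpose is to show that the passage from small $u$ to all $u$ takes only a
few lines. It follows from the doubling inequality
\begin{equation}\label{eq:doubling}
\|\psi(t,2u)\|\le4\,\|\psi(t,u)\|,
\end{equation}
whose constant does not depend on $t$. Inequalities of this kind are
classical: the components of $-\psi(t,\cdot)$ are negative definite functions,
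and the square root of the modulus of such a function is subadditive; see
\cite[\S7]{BF} and \cite[Chapter 4]{BCR}. We prove the case that we need
directly. The overall plan and the local step are those of \cite{JKR}. What we
add is the use of \eqref{eq:doubling} for the global step, which we have not
seen elsewhere.

Section 2 fixes the setting and states the theorem. Section 3 proves the decay
of $\psi$, and Section 4 deduces the theorem from it.

\section{Preliminaries and main result}

\subsection{Notation}

Put $I:=\{1,\dots,m\}$ and $J:=\{m+1,\dots,d\}$; either set may be empty. For
$u,v\in\C^d$ let $\langle u,v\rangle:=\sum_ku_kv_k$ and
$\|u\|:=\langle\bar u,u\rangle^{1/2}$, and let $u_I,u_J$ be the two blocks of
$u$. The standard basis is $e_1,\dots,e_d$, and matrices carry the operator
norm. We write $\mathbb{S}_d^+$ for the real symmetric positive semidefinite
$d\times d$ matrices, and $\mathbb{M}_d^-$ for the real $d\times d$ matrices
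whose spectrum lies in the open left half-plane. The set
\[
\U:=\{u\in\C^d:\ \Re u_i\le0\text{ for }i\in I,\ \ \Re u_j=0\text{ for }j\in J\}
\]
is a cone, and $\Re\langle u,\xi\rangle\le0$ for $u\in\U$, $\xi\in D$. For
$\Re z\le0$, the identities $\e^z-1=z\int_0^1\e^{rz}\dd r$ and
$\e^z-1-z=z\int_0^1(\e^{rz}-1)\dd r$ give
\begin{equation}\label{eq:exp}
|\e^z-1|\le2\wedge|z|,\qquad|\e^z-1-z|\le|z|\,(2\wedge|z|).
\end{equation}

\subsection{Affine processes on the canonical state space}

The parameters are those of \cite{JKR}, where the measure $\nu$ is called $m$.

\begin{defn}\label{def:adm}
A tuple $(a,\alpha,b,\beta,\nu,\mu)$ is \emph{admissible} if the following
conditions hold.
\begin{enumerate}
\item[(i)] $a\in\mathbb{S}_d^+$, and $a_{kl}=0$ whenever $k$ or $l$ is in $I$.
\item[(ii)] $\alpha=(\alpha_i)_{i\in I}$ with $\alpha_i\in\mathbb{S}_d^+$, and
$\alpha_{i,kl}=0$ whenever $k$ or $l$ is in $I\setminus\{i\}$.
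\item[(iii)] $\nu$ is a Borel measure on $D\setminus\{0\}$ that integrates
$1\wedge\|\xi\|^2+\sum_{i\in I}(1\wedge\xi_i)$.
\item[(iv)] $\mu=(\mu_i)_{i\in I}$, where $\mu_i$ is a Borel measure on
$D\setminus\{0\}$ that integrates
$\|\xi\|\wedge\|\xi\|^2+\sum_{k\in I\setminus\{i\}}\xi_k$.
\item[(v)] $b\in D$.
\item[(vi)] $\beta\in\R^{d\times d}$ satisfies
$\beta_{ki}\ge\int\xi_k\,\mu_i(\dd\xi)$ for distinct $k,i\in I$, and
$\beta_{kj}=0$ for $k\in I$, $j\in J$.
\end{enumerate}
\end{defn}

Given admissible parameters, define for $u\in\U$
\begin{align*}
F(u)&:=\langle u,au\rangle+\langle b,u\rangle
+\int\bigl(\e^{\langle u,\xi\rangle}-1
-\langle u_J,\xi_J\rangle\mathbf{1}_{\{\|\xi\|\le1\}}\bigr)\nu(\dd\xi),\\
R_i(u)&:=(\beta^\top u)_i+\langle u,\alpha_iu\rangle
+\int\bigl(\e^{\langle u,\xi\rangle}-1-\langle u,\xi\rangle\bigr)\mu_i(\dd\xi),
\qquad i\in I,\\
R_j(u)&:=(\beta^\top u)_j,\qquad j\in J.
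\end{align*}
The only fact about affine processes that we quote is the existence theorem
\cite[Theorem 2.7 and Lemma 9.2]{DFS}, which is needed to state the main
result at all. In the present parametrization it reads as follows.

\begin{thm}\label{thm:DFS}
Let $(a,\alpha,b,\beta,\nu,\mu)$ be admissible. For each $u\in\U$ the
generalized Riccati equation
\begin{equation}\label{eq:riccati}
\partial_t\psi(t,u)=R(\psi(t,u)),\qquad\psi(0,u)=u,
\end{equation}
has a unique $\U$-valued solution on $[0,\infty)$. There is a conservative
Markov process $X$ on $D$, unique in law, whose semigroup $(P_t)$ acts on the
functions $f_u(x):=\e^{\langle u,x\rangle}$, $u\in\U$, by
\begin{equation}\label{eq:affine}
P_tf_u(x)=\exp\Bigl\{\int_0^tF(\psi(s,u))\,\dd s+\langle x,\psi(t,u)\rangle\Bigr\}.
\end{equation}
\end{thm}

This $X$ is the \emph{affine process} with the given parameters. The tuple
$(0,\alpha,0,\beta,0,\mu)$ is admissible too. It has the same $R$, hence the
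same $\psi$, and it has $F=0$. Therefore, for all $t\ge0$ and $x\in D$, there
is a probability measure $q_t(x,\cdot)$ on $D$ with
\begin{equation}\label{eq:q}
\int_D\e^{\langle u,\xi\rangle}q_t(x,\dd\xi)=\e^{\langle x,\psi(t,u)\rangle},
\qquad u\in\U.
\end{equation}

\subsection{Main result}

\begin{thm}[{\cite[Theorem 2.6]{JKR}}]\label{thm:main}
Let $X$ be the affine process on $D$ with admissible parameters
$(a,\alpha,b,\beta,\nu,\mu)$, and assume that
\begin{equation}\label{eq:hyp}
\beta\in\mathbb{M}_d^-\qquad\text{and}\qquad
\int_{\{\|\xi\|>1\}}\log\|\xi\|\,\nu(\dd\xi)<\infty .
\end{equation}
Then there is a probability measure $\pi$ on $D$ such that, for every initial
distribution, the law of $X_t$ converges weakly to $\pi$ as $t\to\infty$. It
satisfies
\begin{equation}\label{eq:pi}
\int_D\e^{\langle u,x\rangle}\pi(\dd x)
=\exp\Bigl\{\int_0^\infty F(\psi(s,u))\,\dd s\Bigr\},\qquad u\in\U,
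\end{equation}
and it is the unique stationary distribution of $X$.
\end{thm}

The proof runs as follows. The first condition in \eqref{eq:hyp} makes
$\psi(t,u)$ decay exponentially for small $u$, and \eqref{eq:doubling} extends
this to all of $\U$. The second condition is a Dini condition for $F$ at the
origin, and it makes the integral in \eqref{eq:pi} finite and continuous at
$u=0$. L\'evy's continuity theorem then applies.

\section{Large time behavior of the function $\psi(t,u)$}

\subsection{The doubling inequality}

\begin{lem}\label{lem:doubling}
Inequality \eqref{eq:doubling} holds for all $t\ge0$ and $u\in\U$.
\end{lem}

\begin{proof}
Let $Z$ be a complex random variable with $|Z|\le1$. Then
\[
1-Z^2=2(1-Z)-(1-Z)^2\qquad\text{and}\qquad|1-Z|^2\le2\Re(1-Z),
\]
so
\[
|1-\E[Z^2]|\le2\,|1-\E[Z]|+2\Re(1-\E[Z])\le4\,|1-\E[Z]|.
\]
Take $Z=\e^{\langle u,\xi\rangle}$, where $\xi$ has law
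$q_t(\varepsilon e_k,\cdot)$ with $\varepsilon>0$ and $1\le k\le d$. By
\eqref{eq:q},
\[
\bigl|1-\e^{\varepsilon\psi_k(t,2u)}\bigr|
\le4\,\bigl|1-\e^{\varepsilon\psi_k(t,u)}\bigr| .
\]
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives
$|\psi_k(t,2u)|\le4|\psi_k(t,u)|$ for every $k$.
\end{proof}

\subsection{Exponential decay}

The next lemma corresponds to \cite[Lemma 3.9]{JKR}. It is Lyapunov's theorem
on linearized stability, and we include the standard proof.

\begin{lem}\label{lem:local}
If $\beta\in\mathbb{M}_d^-$, there are $\delta,c,C_0>0$ such that
$\|\psi(t,u)\|\le C_0\|u\|\e^{-ct}$ for all $t\ge0$ and all $u\in\U$ with
$\|u\|\le\delta$.
\end{lem}

\begin{proof}
By \eqref{eq:exp}, for $i\in I$ and $u\in\U$,
\[
|R_i(u)-(\beta^\top u)_i|\le\|\alpha_i\|\,\|u\|^2
+\|u\|\int\|\xi\|\,\bigl(2\wedge\|u\|\|\xi\|\bigr)\,\mu_i(\dd\xi).
\]
The integral tends to $0$ as $u\to0$, by Definition~\ref{def:adm}(iv) and
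dominated convergence. Hence $R(u)=\beta^\top u+o(\|u\|)$ on $\U$.

The matrix $M:=\int_0^\infty\e^{s\beta}\e^{s\beta^\top}\dd s$ is symmetric and
positive definite, and $\beta M+M\beta^\top=-\mathrm{Id}$. Put
$V(u):=\langle\bar u,Mu\rangle$. Then
\[
2\Re\langle\bar u,MR(u)\rangle=-\|u\|^2+o(\|u\|^2),
\]
so there are $c,\eta>0$ such that the left-hand side is at most $-2cV(u)$ for
all $u\in\U$ with $V(u)<\eta$. By \eqref{eq:riccati}, this means that
$\partial_tV(\psi(t,u))\le-2cV(\psi(t,u))$ as long as $V(\psi(t,u))<\eta$. If
$V(u)<\eta$, the level $\eta$ is therefore never reached, and
$V(\psi(t,u))\le\e^{-2ct}V(u)$ for all $t\ge0$. Since $\sqrt V$ is a norm
equivalent to $\|\cdot\|$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:global}
If $\beta\in\mathbb{M}_d^-$, there are $c,C>0$ such that
\begin{equation}\label{eq:global}
\|\psi(t,u)\|\le C\bigl(\|u\|+\|u\|^2\bigr)\e^{-ct}
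\qquad\text{for all }t\ge0,\ u\in\U.
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{lem:local} covers $\|u\|\le\delta$. If $\|u\|>\delta$, choose the
integer $N\ge1$ with $\delta/2<2^{-N}\|u\|\le\delta$. Applying
Lemma~\ref{lem:doubling} $N$ times and then Lemma~\ref{lem:local}, we get
\[
\|\psi(t,u)\|\le4^N\|\psi(t,2^{-N}u)\|\le2^NC_0\|u\|\e^{-ct}
\le\frac{2C_0}{\delta}\|u\|^2\e^{-ct}.\qedhere
\]
\end{proof}

\begin{rem}
The corresponding statement \cite[Proposition 3.10]{JKR} has constants and a
rate that depend on $u$. In \eqref{eq:global} the dependence on $u$ is
explicit, and its quadratic order cannot be lowered. Indeed, for $m=n=1$,
$\beta=-\mathrm{Id}$, $\alpha_1=\operatorname{diag}(0,1)$ and $\mu_1=0$ we have
$\psi_1(t,u)=\e^{-t}u_1+(\e^{-t}-\e^{-2t})u_2^2$.
\end{rem}

\section{Proof of the main result}

The logarithmic moment enters through an exponential change of variables, as
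in \cite[Lemma 4.1]{JKR}. Here one estimate gives both finiteness and
continuity at the origin.

\begin{lem}\label{lem:F}
Under \eqref{eq:hyp}, the integral $\int_0^\infty|F(\psi(s,u))|\,\dd s$ is
finite for every $u\in\U$ and tends to $0$ as $u\to0$.
\end{lem}

\begin{proof}
For $\|\xi\|\le1$ the integrand in the definition of $F$ equals
$(\e^{\langle u,\xi\rangle}-1-\langle u,\xi\rangle)+\langle u_I,\xi_I\rangle$.
By \eqref{eq:exp} its modulus is at most
$\|u\|^2\|\xi\|^2+\|u\|\sum_{i\in I}\xi_i$. For $\|\xi\|>1$ its modulus is at
most $2(1\wedge\|u\|\|\xi\|)$. By Definition~\ref{def:adm}(iii) there is thus
a constant $K>0$ such that $|F(u)|\le G(\|u\|)$ on $\U$, where
\[
G(r):=K(r+r^2)+2\int_{\{\|\xi\|>1\}}\bigl(1\wedge r\|\xi\|\bigr)\,\nu(\dd\xi)
\]
is finite and nondecreasing. For $\|\xi\|>1$ we have
$\int_0^1(1\wedge r\|\xi\|)\,r^{-1}\dd r=1+\log\|\xi\|$, so Tonelli's theorem
and \eqref{eq:hyp} give $\int_0^1G(r)\,r^{-1}\dd r<\infty$. With
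$\rho:=C(\|u\|+\|u\|^2)$, Proposition~\ref{prop:global} yields
\[
\int_0^\infty|F(\psi(s,u))|\,\dd s\le\int_0^\infty G(\rho\e^{-cs})\,\dd s
=\frac1c\int_0^\rho\frac{G(r)}{r}\,\dd r .
\]
The right-hand side is finite and tends to $0$ as $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:F}, $\Phi(u):=\int_0^\infty F(\psi(s,u))\,\dd s$ is well
defined on $\U$ and continuous at $0$. By \eqref{eq:affine} and
Proposition~\ref{prop:global}, $P_tf_u(x)\to\e^{\Phi(u)}$ as $t\to\infty$ for
all $x\in D$ and $u\in\U$. Since $|P_tf_u|\le1$, dominated convergence gives,
for every initial distribution $\lambda$,
\begin{equation}\label{eq:limit}
\E_\lambda\bigl[\e^{\langle u,X_t\rangle}\bigr]
=\int_DP_tf_u\,\dd\lambda\longrightarrow\e^{\Phi(u)},\qquad u\in\U.
\end{equation}
Restrict this to $u\in\mathrm{i}\R^d$. By L\'evy's continuity theorem, the law
of $X_t$ converges weakly to a probability measure $\pi$ that does not depend
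on $\lambda$. As $D$ is closed, $\pi(D)=1$. Every $f_u$ with $u\in\U$ is
bounded and continuous on $D$, so \eqref{eq:limit} gives \eqref{eq:pi} on all
of $\U$.

By \eqref{eq:affine}, $P_tf_u$ is also bounded and continuous on $D$. Hence
\[
\int_DP_tf_u\,\dd\pi=\lim_{s\to\infty}P_s(P_tf_u)(0)
=\lim_{s\to\infty}P_{s+t}f_u(0)=\int_Df_u\,\dd\pi .
\]
So if $X_0$ has law $\pi$, then $X_t$ has the same characteristic function as
$X_0$, and $\pi$ is stationary. Finally, if $X$ is started from any stationary
distribution $\pi'$, then the law of $X_t$ equals $\pi'$ for all $t$ and
converges to $\pi$. Thus $\pi'=\pi$.
\end{proof}

\end{document}
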